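# Classification of Lie bialgebras and classical $r$-matrices up to contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** All finite-dimensional complex Lie bialgebras are classified up to contraction. Each one contracts onto a unique normal form given by a matrix of Cartan type, and the double of this normal form is the sum of a semisimple algebra and a generalized oscillator algebra. The closed orbits of the variety of Lie bialgebras are thus obtained in every dimension. It is also shown that every matrix solution of the constant classical Yang–Baxter equation contracts onto a unique multiparameter Drinfeld–Jimbo $r$-matrix.

## 1. Introduction

Lie bialgebras govern the quantum deformations of enveloping algebras. Ballesteros and Herranz [1] listed and quantized the coboundary structures on the oscillator algebra. They left their equivalence aside and proposed to treat further non-semisimple algebras. Since every Lie bialgebra can be quantized [2], a main remaining part of that programme is to understand the Lie bialgebras themselves.

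A list up to isomorphism cannot be expected, as it would include a list of all Lie algebras. The natural substitute is a classification up to contraction [3]. For Lie algebras this is empty, because all of them contract onto abelian ones. For Lie bialgebras it is not, since the bracket and the cocommutator scale in opposite ways. It is exactly the classification by continuous invariants.

This paper gives that classification in every dimension, with no hypothesis on the Lie algebra. Section 2 fixes the notation and section 3 constructs the normal forms. In section 4 we prove that the nilradical of a Lie bialgebra is always a coideal, and deduce that the list of normal forms is complete (Theorem 4). The same argument classifies up to contraction all matrix solutions of the classical Yang–Baxter equation (YBE), whatever their symmetric part (Theorem 7).

Earlier classifications concern simple and reductive algebras [4, 5], or low dimensions and particular algebras [1, 6, 7]. The variety of Lie bialgebras and its deformation theory are studied in [8], and invariant theory is applied to semisimple Hopf algebras in [9]. We know of no earlier determination of the closed orbits in general. The normal forms without oscillator indices are Borel parts of the multiparameter Lie bialgebras of [10, 11].

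Our strategy imitates the lifting method of Andruskiewitsch and Schneider [12], and its last step is the argument of Kac [13] (see [14] for the quantum version). The lifting method has to assume that a suitable filtration is compatible with the Hopf structure. The new point here is that the corresponding compatibility holds for every finite-dimensional Lie bialgebra.

## 2. Lie bialgebras, doubles and contractions

Unless otherwise stated, spaces are complex and finite-dimensional. We put $x\wedge y=x\otimes y-y\otimes x$. A Lie bialgebra $g$ has a bracket $\mu$ and a cocommutator $\delta$, whose transpose is a Lie bracket on $g^*$, with
$$\delta([x,y])=x\cdot\delta(y)-y\cdot\delta(x).\tag{2.1}$$
The trivial bialgebra of dimension $k$, with $\mu=\delta=0$, is denoted by $\mathbb C^k$.

The double $d=g\oplus g^*$ carries the unique Lie bracket that extends those of $g$ and $g^*$ and leaves invariant the form $\langle x+\xi,y+\eta\rangle=\xi(y)+\eta(x)$. Conversely, two complementary isotropic subalgebras of a Lie algebra with a non-degenerate invariant symmetric form define a Lie bialgebra.

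A *pair* $(g,V)$ consists of a Lie bialgebra and a module $V$ over its double, possibly zero. Then $(g^*,V)$ is also a pair, with the same automorphisms. If $x_a$ and $\xi^a$ are dual bases, the action of $g^*$ is encoded by $\lambda(v)=\sum_a x_a\otimes\xi^av$. The mixed commutation relations read
$$\lambda(xv)=x\cdot\lambda(v)-\delta(x)(1\otimes v).\tag{2.2}$$

Pairs on two fixed vector spaces form an affine variety, on which $GL(g)\times GL(V)$ acts. A *contraction* of a point is any point in the closure of its orbit. A point is *terminal* if its orbit is closed. The same words are used for Lie bialgebras ($V=0$), and for elements of $\mathrm{End}\,V\otimes \mathrm{End}\,V$ under $GL(V)$.

In contrast with [3], no separate rescaling of $\delta$ is allowed, since everything would then contract onto $\mathbb C^n$. If filtrations of $g$ and $V$ are preserved by all the structure maps, the associated graded pair is a contraction of $(g,V)$.

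We use the following facts about a linear representation of a reductive group [15, 16].

- **(G1)** Each orbit closure contains exactly one closed orbit, and invariant polynomials separate closed orbits.
- **(G2)** That closed orbit can be reached as a limit along a one-parameter subgroup. In our case this is a generalized Inönü–Wigner contraction $x_a\mapsto\varepsilon^{n_a}x_a$, $n_a\in\mathbb Z$, in a suitable basis.
- **(G3)** The stabilizer of a point with closed orbit is reductive (Matsushima).
- **(G4)** Fix a Hermitian product invariant under a maximal compact subgroup. If $(X\cdot b,b)=0$ for all $X$ in the Lie algebra, then the orbit of $b$ is closed (Kempf–Ness).

We also use two facts about Lie algebras [17].

- **(L1)** An ideal acting on a module by nilpotent operators acts by zero on its composition factors. For every Lie algebra $L$, the ideal $[L,\mathrm{rad}\,L]$ acts by nilpotent operators on every module.
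- **(L2)** A Lie algebra with a faithful completely reducible module is reductive. Its solvable ideals are central and act diagonalizably on that module.

## 3. Lie bialgebras of Cartan type

Let $P=(p_{ij})$ be a complex $m\times m$ matrix, and put $s_{ij}=p_{ij}+p_{ji}$. We say that $P$ is of *Cartan type* if its indices split into two sets $I$ and $J$ such that:

- $s_{ij}=0$ whenever $i$ or $j$ belongs to $J$;
- $(s_{ij})_{i,j\in I}$ is a direct sum of blocks, each a non-zero complex multiple of the Gram matrix of the simple roots of a simple Lie algebra.

The skew-symmetric part of $P$ is arbitrary. The elements of $J$ will be called *oscillator indices*.

A *realization* of $P$ is a space $\mathfrak t$ with elements $\alpha_i\in \mathfrak t^*$ and $\beta_i\in\mathfrak t$ such that $\alpha_j(\beta_i)=p_{ij}$. Give $\mathfrak h=\mathfrak t\oplus\mathfrak t^*$ its natural symmetric form and put $\gamma_i=\alpha_i+\beta_i$, so that $\langle\gamma_i,\gamma_j\rangle=s_{ij}$. We shall build a Lie algebra in which, for $u\in\mathfrak h$,
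$$[\mathfrak h,\mathfrak h]=0,\quad [u,e_i]=\langle\gamma_i,u\rangle e_i,\quad [u,f_i]=-\langle\gamma_i,u\rangle f_i,\quad [e_i,f_j]=\delta_{ij}\gamma_i .\tag{3.1}$$

The $\gamma_i$ with $i\in I$ span a non-degenerate subspace of $\mathfrak h$. We identify it with the Cartan subalgebra of the semisimple algebra $\mathfrak s(P)$ that has these simple roots. The form extends to an invariant form on $\mathfrak s(P)$.

Let $\mathfrak h'$ be the orthogonal complement of this subspace. It contains the $\gamma_j$ with $j\in J$, which are isotropic and mutually orthogonal. On
$$\mathfrak o=\mathfrak h'\oplus\mathrm{span}\{e_j,f_j: j\in J\}$$
impose (3.1) and $[e_j,e_k]=[f_j,f_k]=0$. The $\gamma_j$ are then central, and $\mathfrak o$ is a solvable Lie algebra with an invariant form given by $\langle e_j,f_k\rangle=\delta_{jk}$. We call it a *generalized oscillator algebra*. If $\dim\mathfrak h'=2$ and there is one index $j$, with $\gamma_j\neq0$, it is the oscillator algebra $h_4$ of [1], with $A_+=e_j$, $A_-=f_j$ and $M=-\gamma_j$.

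Let $\Phi\subset\mathbb Z^m$ consist of the positive roots of $\mathfrak s(P)$ and the basis vectors indexed by $J$. Using the Chevalley involution, choose root vectors $e_\nu,f_\nu$ for $\nu\in\Phi$ such that
$$\langle e_\nu,f_\nu\rangle=1,\qquad [e_\nu,e_{\nu'}]=N_{\nu\nu'}e_{\nu+\nu'},\qquad [f_\nu,f_{\nu'}]=-N_{\nu\nu'}f_{\nu+\nu'}.$$
Then $\mathfrak t\oplus\mathrm{span}\{e_\nu\}$ and $\mathfrak t^*\oplus\mathrm{span}\{f_\nu\}$ are complementary isotropic subalgebras of $\mathfrak s(P)\oplus\mathfrak o$. The first is therefore a Lie bialgebra $g(\mathfrak t,\alpha,\beta)$ with this double. Put $\alpha_\nu=\sum\nu_i\alpha_i$ and $\beta_\nu=\sum\nu_i\beta_i$. For $x\in\mathfrak t$ we have
$$[x,e_\nu]=\alpha_\nu(x)e_\nu,\qquad\delta(x)=0,\qquad
\delta(e_\nu)=e_\nu\wedge\beta_\nu-\sum_{\nu'+\nu''=\nu}N_{\nu'\nu''}\,e_{\nu'}\otimes e_{\nu''}.\tag{3.2}$$

Up to isomorphism, $P$ has exactly one realization in which the $\beta_i$ span $\mathfrak t$ and the $\alpha_i$ span $\mathfrak t^*$. Its bialgebra will be denoted by $b(P)$, and
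$$\dim b(P)=\mathrm{rank}\,P+|\Phi|.\tag{3.3}$$
We call $P$ *admissible* if it is of Cartan type and no index has both a zero row and a zero column. The empty matrix is admissible.

**Proposition 1.** *For admissible $P$, the bialgebra $b(P)\oplus\mathbb C^k$ is terminal. It determines $P$ up to a simultaneous permutation of rows and columns.*

*Proof.* In any basis of $\mathfrak t$, the Hermitian matrices $\sum_\nu\alpha_\nu^\dagger\alpha_\nu$ and $\sum_\nu\beta_\nu\beta_\nu^\dagger$ are positive definite. Choose the basis so that the first is the identity and the second is diagonal, and then rescale it so that they coincide. Add the $e_\nu$ and a basis of $\mathbb C^k$, and declare the resulting basis orthonormal.

Let $b=(\mu,\delta)$. The compact torus $U(1)^{m+k}$ acts by unitary automorphisms, through the $\mathbb Z^m$-grading and diagonally on $\mathbb C^k$. The functional $X\mapsto(X\cdot b,b)$ is invariant under this torus. So it suffices to evaluate it on $gl(\mathfrak t)$ and on operators that are diagonal in the remaining basis vectors.

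On $gl(\mathfrak t)$, the contributions of the $\alpha_\nu$ and the $\beta_\nu$ cancel by our choice of basis. If $X$ is diagonal with $Xe_\nu=w_\nu e_\nu$, the bracket contributes $\sum|N_{\nu\nu'}|^2(w_{\nu+\nu'}-w_\nu-w_{\nu'})$ and the cocommutator contributes the opposite. Hence the orbit is closed by (G4).

The nilradical is $\mathfrak n=\mathrm{span}\{e_\nu\}\oplus\mathbb C^k$, with quotient $\mathfrak t$. The bracket and the cocommutator induce commuting actions of $\mathfrak t$ and $\mathfrak t^*$ on $\mathfrak n/[\mathfrak n,\mathfrak n]$. Their non-zero joint eigenvalues, with multiplicity, are the $(\alpha_i,\beta_i)$. These determine $P$. ∎

## 4. Classification

We first construct a canonical filtration on every pair. We then use it to determine the terminal pairs, from which both classification theorems follow.

### 4.1 The nilradical is a coideal

Given a pair $(g,V)$, let $\mathfrak n$ be the ideal of elements of $g$ acting by zero on all composition factors of the $g$-module $g\oplus V$. For $V=0$ this is the nilradical, that is, the largest nilpotent ideal. By (L2), $\mathfrak l=g/\mathfrak n$ is reductive. Put $F^kg=g$ and $F^kV=V$ for $k\le0$, and
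$$F^1g=\mathfrak n,\qquad F^{k+1}g=[\mathfrak n,F^kg]\quad(k\ge1),\qquad F^{k+1}V=\mathfrak n\,F^kV\quad(k\ge0).\tag{4.1}$$
These filtrations are finite, and they are preserved by the bracket and by the action of $g$. Tensor products carry the total filtration.

**Proposition 2.** *We have $\delta(\mathfrak n)\subset\mathfrak n\otimes g+g\otimes\mathfrak n$. Moreover, $\delta$ and $\lambda$ preserve the filtrations (4.1).*

*Proof.* Let $c\in\{0,1\}$ and suppose that $\delta(\mathfrak n)\subset F^{1-c}(g\otimes g)$. Induction with (2.1) and (2.2) gives
$$\delta(F^kg)\subset F^{k-c}(g\otimes g),\qquad\lambda(F^kV)\subset F^{k-c}(g\otimes V).\tag{4.2}$$
The supposition is trivially true for $c=1$. We must prove it for $c=0$.

By the case $c=1$, the maps $\delta$ and $\lambda$ induce maps $\delta_-$ and $\lambda_-$ of degree $-1$ on $\mathrm{gr}\,g$ and $\mathrm{gr}\,V$. Every axiom of a pair is homogeneous in $(\delta,\lambda)$. So these maps, with the graded bracket and action, define a pair.

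Let $L$ be its double. It is a graded Lie algebra if $\mathrm{gr}_kg$ has degree $k$ and $(\mathrm{gr}_kg)^*$ has degree $-k-1$. In particular $L_0=\mathfrak l$, and $L_{-1}=\mathfrak l^*$ is the coadjoint module. Thus the centre of $\mathfrak l$ acts on $L_{-1}$ by zero.

The quotient $\bar L=L/\mathrm{rad}\,L$ is graded and semisimple. Its grading is therefore given by an element $\bar E$, which is central in $\bar L_0$. Since $\bar L_0$ is a quotient of the reductive algebra $\mathfrak l$, the element $\bar E$ lifts to the centre of $\mathfrak l$. It then acts on $\bar L_{-1}$ both by $-1$ and by $0$. Hence $L_{-1}\subset\mathrm{rad}\,L$.

It follows that the ideal $[L_1,L_{-1}]$ of $\mathfrak l$ lies in $[L,\mathrm{rad}\,L]$. By (L1), it acts by zero on the composition factors of the $\mathfrak l$-module $\mathrm{gr}\,g\oplus\mathrm{gr}\,V$. These are the composition factors of $g\oplus V$, and $\mathfrak l$ acts faithfully on their sum. So $[L_1,L_{-1}]=0$.

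For $x\in L_1$ and $\xi,\eta\in\mathfrak l^*$ we obtain
$$\langle\delta_-(x),\xi\otimes\eta\rangle=\langle x,[\xi,\eta]\rangle=\langle[x,\xi],\eta\rangle=0 .$$
Thus $\delta(\mathfrak n)$ has zero image in $\mathfrak l\otimes\mathfrak l$, as required. ∎

Finite dimension is essential. For the Yangian cocommutator on a current algebra $\mathfrak s[u]$, the ideal $u\,\mathfrak s[u]$ is not a coideal.

### 4.2 Terminal pairs

**Proposition 3.** *If $(g,V)$ is terminal, then $g\cong g(\mathfrak t,\alpha,\beta)$ for a realization of some matrix of Cartan type, and $V$ is a completely reducible module over the double.*

*Proof.* Filter $V$ by a composition series over the double, with $g$ in degree zero. The associated graded pair is isomorphic to $(g,V)$, which proves the last assertion. The first takes five steps.

Let $\mathrm{Der}$ be the Lie algebra of derivations of the pair. By (G3), it acts completely reducibly on $g\oplus V$.

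*Step 1: two gradings.* By Proposition 2, the graded pair associated with (4.1) is a contraction of $(g,V)$, and so is isomorphic to it. In that graded pair, the ideal $\mathfrak n$ is the part of positive degree, and (4.1) is the filtration by degree. Hence there is a diagonalizable $A\in\mathrm{Der}$, with non-negative integer eigenvalues, such that $F^k$ is the sum of the eigenspaces with eigenvalue at least $k$.

Every derivation preserves the canonical filtration (4.1). Those that raise it strictly form an ideal of nilpotent operators, which vanishes by (L1). This ideal contains $[A,\mathrm{Der}]$, so $A$ is central in $\mathrm{Der}$.

The pair $(g^*,V)$ is also terminal, and gives in the same way $A'\in\mathrm{Der}$. Put $B=-A'$. On $g$, the operator $B$ is the transpose of $A'|_{g^*}$, so it too has non-negative integer eigenvalues. It commutes with $A$.

The part of $g$ on which $A+B$ is positive is an ideal acting nilpotently on $g\oplus V$. By (L1) it lies in $\mathfrak n$, so $\ker A\subset\ker B$ on $g$. Exchanging $g$ and $g^*$ gives equality.

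Call this common kernel $\mathfrak t$. It is a sub-bialgebra complementary to $\mathfrak n$. Both $\mathfrak t\cong g/\mathfrak n$ and, by symmetry, $\mathfrak t^*\cong\mathfrak n^\perp$ are reductive.

*Step 2: the bialgebra $\mathfrak t$ is trivial.* Let $\mathfrak z$ be the centre of $\mathfrak t$. For each composition factor $W$ of $g\oplus V$, the trace $\chi_W=\mathrm{tr}_W$ is a character of $g$. Since $\mathfrak z$ acts on each $W$ by scalars, and faithfully on their sum, these characters separate the points of $\mathfrak z$.

If $\xi\in g^*$ is a character, then $[\xi,g]\subset g$ in the double, because $\langle[\xi,x],y\rangle=\xi([x,y])=0$. So the one-parameter group generated by $\xi$ acts by automorphisms of the Lie algebra $g$, compatibly with its module $g\oplus V$. It permutes the finitely many $\chi_W$, and therefore fixes them. In particular $[\chi_W,\chi_{W'}]=0$ in $g^*$, that is,
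$$(\chi_W\otimes\chi_{W'})\circ\delta=0.\tag{4.3}$$

For $x\in\mathfrak z$, equation (2.1) shows that $\delta(x)$ is a $\mathfrak t$-invariant element of $\Lambda^2\mathfrak t$. Hence it lies in $\Lambda^2\mathfrak z$, and it vanishes by (4.3).

Thus $\mathfrak z$ annihilates $[\mathfrak t^*,\mathfrak t^*]$, and $\dim\mathfrak z$ is at most the dimension of the centre of $\mathfrak t^*$. By symmetry the two dimensions agree, so the annihilator of $\mathfrak z$ is exactly $[\mathfrak t^*,\mathfrak t^*]$. The quotient bialgebra $\mathfrak t/\mathfrak z$ is therefore semisimple with semisimple dual. Such a bialgebra is zero (Appendix A). Hence $\mathfrak t$ is abelian and $\delta(\mathfrak t)=0$.

*Step 3: the two gradings agree.* Let $g_k$ be the eigenspaces of $A$ on $g$. Let $\mathfrak n'=\mathfrak t^\perp$ be the counterpart of $\mathfrak n$ in $g^*$. If $x\in g_1$, then $\delta(x)\in\mathfrak t\otimes g_1+g_1\otimes\mathfrak t$, so $x$ annihilates $[\mathfrak n',\mathfrak n']$. The latter space is the part of $g^*$ on which $A'\ge2$. Since $x$ also annihilates $\mathfrak t^*$, we get $Bx=x$.

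As $\mathfrak t$ and $g_1$ generate $g$, it follows that $A=B$ on $g$. The double is now graded by $d_k=g_k$ and $d_{-k}=g_k^*$ for $k>0$, with $d_0=\mathfrak h=\mathfrak t\oplus\mathfrak t^*$ abelian. Moreover
$$d_{\pm(k+1)}=[d_{\pm1},d_{\pm k}]\qquad(k\ge1).\tag{4.4}$$

*Step 4: generators and relations.* Elements of $\mathfrak t^*$ are characters of $g$, and elements of $\mathfrak t$ are characters of $g^*$. So $\mathfrak h$ normalizes both $g$ and $g^*$, and acts by derivations of the pair. Since $A$ is central, $\mathrm{Der}$ preserves $\mathfrak h$. These derivations therefore form an abelian ideal of $\mathrm{Der}$, and by (L2) they are diagonalizable.

Choose a basis $e_1,\dots,e_m$ of $d_1$ made of eigenvectors of $\mathfrak h$, with weights $\gamma_i\in\mathfrak h^*\cong\mathfrak h$. Let $f_i$ be the dual basis of $d_{-1}$. Invariance of the form gives the relations (3.1). Write $\gamma_i=\alpha_i+\beta_i$ with $\alpha_i\in\mathfrak t^*$ and $\beta_i\in\mathfrak t$, and put $p_{ij}=\alpha_j(\beta_i)$.

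We claim that these data determine $d$. Let $\tilde d$ be the graded Lie algebra, in general infinite-dimensional, presented by (3.1). Its components of degree $0$ and $\pm1$ are spanned by the generators. So the kernel of $\tilde d\to d$ lies in degrees $|k|\ge2$.

This kernel is the largest graded ideal lying in those degrees, because $d$ has no such non-zero ideal. Indeed, the component of least positive degree $k$ of such an ideal would commute with $d_{-1}$. By (4.4) it would be orthogonal to $d_{-k}$, and so vanish. Negative degrees are treated in the same way. The invariant form is determined as well, by (4.4) and its values in degrees $0,\pm1$. This proves the claim.

In particular, the rescalings $e_i\mapsto c_ie_i$, $f_i\mapsto c_i^{-1}f_i$ extend to automorphisms of $d$. Hence $d$ is graded by $\mathbb Z^m$.

*Step 5: the matrix is of Cartan type.* For $i\ne j$ put $y_k=(\mathrm{ad}\,e_i)^ke_j$. By induction from (3.1),
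$$[f_i,y_k]=-k\left(s_{ij}+\tfrac{k-1}{2}\,s_{ii}\right)y_{k-1}.\tag{4.5}$$
Taking the least $k\ge1$ with $y_k=0$, we find $2s_{ij}=-(k-1)s_{ii}$.

Let $J=\{i:s_{ii}=0\}$, and let $I$ be its complement. Then $s_{ij}=0$ whenever $i\in J$. The numbers $c_{ij}=2s_{ij}/s_{ii}$, for $i,j\in I$, form a generalized Cartan matrix.

For $i\in I$, the elements $e_i,f_i$ generate a copy of $sl(2)$. So the finite set of degrees in $\mathbb Z^I$ that occur in $d$ is stable under the simple reflections of $(c_{ij})$. This set contains a basis, hence the reflections generate a finite group. That group preserves a Euclidean product, so $(c_{ij})$ is the Cartan matrix of a semisimple Lie algebra. Symmetry of $s_{ij}=s_{ii}c_{ij}/2$ makes each connected block proportional to the corresponding Gram matrix.

Thus $P$ is of Cartan type. The algebra $\mathfrak s(P)\oplus\mathfrak o$ of section 3, graded by height, satisfies (3.1) and (4.4) with the same data. By Step 4 it is isomorphic to $d$, compatibly with the forms, the gradings and $\mathfrak h$. This isomorphism identifies $g$ with $g(\mathfrak t,\alpha,\beta)$. ∎

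### 4.3 Lie bialgebras

**Theorem 4.** *Every complex Lie bialgebra $g$ of dimension $n$ has a generalized Inönü–Wigner contraction onto*
$$b(P)\oplus\mathbb C^{\,n-\dim b(P)}\tag{4.6}$$
*for an admissible matrix $P=P(g)$, which is unique up to a simultaneous permutation of rows and columns. The bialgebras (4.6) are exactly the terminal ones. Two bialgebras of dimension $n$ have the same matrix if and only if all polynomial invariants (equivalently, all continuous invariants) agree on them.*

*Proof.* By (G1), (G2) and Proposition 1, it is enough to show that every terminal bialgebra has the form (4.6). By Proposition 3, it is some $g(\mathfrak t,\alpha,\beta)$.

Let $T=\mathrm{span}\{\beta_i\}$ and $K=T\cap\bigcap_i\ker\alpha_i$. Choose decompositions $T=K\oplus T_0$ and $\mathfrak t=T\oplus T_1$. Let $\phi_\varepsilon$ act by $\varepsilon$, $1$ and $\varepsilon^{-1}$ on $K$, $T_0$ and $T_1$ respectively. The data $(\alpha_i\circ\phi_\varepsilon^{-1},\phi_\varepsilon\beta_i)$ realize the same matrix and define isomorphic bialgebras.

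As $\varepsilon\to0$, these data tend to their components along $T_0$, which span $T_0^*$ and $T_0$. By (3.2), the limit is $b(P)$ plus a trivial summand. An index with zero row and column now has $\alpha_i=\beta_i=0$, so its generator can be moved into the trivial summand. The limit thus has the form (4.6). It is isomorphic to the original bialgebra, because the orbit is closed. ∎

The normal forms of dimension at most four are listed in table I.

The symmetric part of $P(g)$ can be read off from $g$ without performing any contraction.

**Proposition 5.** *Let $g$ be any Lie bialgebra, and let $P=P(g)$. The largest semisimple ideal of the double of $g$ is isometrically isomorphic to $\mathfrak s(P)$. The non-zero eigenvalues of $\mu\circ\delta:g\to g$, with multiplicity, are the numbers $-\sum_i\nu_is_{ii}$, where $\nu$ runs over the positive roots of $\mathfrak s(P)$.*

*In particular, the following are equivalent: the double has no simple ideal; $\mu\circ\delta$ is nilpotent; $P$ is skew-symmetric.*

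*Proof.* The characteristic polynomial of $\mu\circ\delta$ is an invariant, so it can be computed on (4.6). By (2.1), $\mu\circ\delta$ is a derivation of the bracket. It kills $\mathfrak t$ and the trivial summand, and sends $e_i$ to $-s_{ii}e_i$. This gives the eigenvalues.

Write the Killing form of the double as $\langle Cx,y\rangle$. The operator $C$ commutes with the adjoint action, so its generalized eigenspaces are ideals. Those with non-zero eigenvalue have non-degenerate Killing form and are semisimple. Conversely, a simple ideal is an orthogonal direct summand on which $C$ is a non-zero scalar. Hence these eigenspaces add up to the largest semisimple ideal.

Along the contraction of Theorem 4, the characteristic polynomial of $C$ is constant. So the ideal belonging to an eigenvalue $c\ne0$ varies continuously, up to and including the limit. Semisimple Lie algebras are rigid, so its isomorphism class is constant. Its form is $c^{-1}$ times the Killing form, and is therefore preserved by any isomorphism. ∎

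Let $\mathcal M_n$ be the affine quotient by $GL(n)$ of the variety of $n$-dimensional Lie bialgebras. By Theorem 4, its points are the admissible matrices with $\dim b(P)\le n$, up to permutation.

**Proposition 6.** *We have $\dim\mathcal M_n=n^2/6+O(n)$.*

*Proof.* Fix the Dynkin diagram and the numbers
$$\ell=|I|,\qquad k=|J|,\qquad \rho=\mathrm{rank}\,P,\qquad u=\dim\mathrm{span}\{\gamma_j:j\in J\}.$$
Consider the corresponding realizations on $\mathfrak t=\mathbb C^\rho$. If the root vectors $e_\nu$ are kept fixed, the structure constants depend polynomially on the realization. So the realizations map algebraically to $\mathcal M_n$. The fibres are finite unions of free $GL(\rho)$-orbits, and finitely many such images cover $\mathcal M_n$.

We count parameters up to $O(n)$. The $\gamma_i$ with $i\in I$ give at most $2\rho\ell-\ell^2/2$. An isotropic $u$-plane orthogonal to them gives $u(2\rho-\ell)-3u^2/2$, and $k$ vectors in it give $uk$. Subtract $\rho^2$, and put $v=\rho-u\ge\ell/2$ and $w=k-u\ge0$. The result is
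$$Q=u\ell+\tfrac12u^2+uw+\left(2v\ell-v^2-\tfrac12\ell^2\right).$$

Let $y=v+\ell$. Then $\ell\le2y/3$, and $2u+w+y\le n$ by (3.3). The last term of $Q$ is at most $y^2/6$, since $7v^2-10v\ell+4\ell^2\ge0$. Therefore
$$6Q\le4uy+3u^2+6uw+y^2=(2u+w+y)^2-(u-w)^2-2wy\le n^2 .$$

Conversely, the skew-symmetric matrices of size $n-\rho$ and even rank $\rho$ form a family of dimension $\rho(n-\rho)-\rho(\rho+1)/2$. For $\rho=n/3+O(1)$ this attains the bound. ∎

### 4.4 Classical $r$-matrices

We now consider arbitrary solutions $r\in\mathrm{End}\,V\otimes\mathrm{End}\,V$ of the classical YBE
$$[[r,r]]=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0.\tag{4.7}$$

Take a subalgebra $\mathfrak s\oplus\mathfrak z\subset gl(V)$, with $\mathfrak s$ semisimple (possibly zero) and with centre $\mathfrak z$ diagonalizable. Choose on $\mathfrak s$ a non-degenerate invariant form, a Cartan subalgebra $\mathfrak c$ and positive roots. Normalize the root vectors by $\langle e_\nu,f_\nu\rangle=1$, and let $\Omega_0\in\mathfrak c\otimes\mathfrak c$ be the inverse of the form on $\mathfrak c$. The tensors
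$$r=r_0+\sum_{\nu>0}e_\nu\otimes f_\nu,\qquad r_0\in(\mathfrak c\oplus\mathfrak z)^{\otimes2},\qquad r_0+r_0^{21}\in\Omega_0+\mathfrak z\otimes\mathfrak z,\tag{4.8}$$
are the well-known multiparameter Drinfeld–Jimbo solutions of (4.7) [4, 10].

**Theorem 7.** *The terminal solutions of (4.7) are exactly the tensors (4.8). Hence every solution contracts, along a one-parameter subgroup of $GL(V)$, onto a solution (4.8), which is unique up to conjugation.*

*Proof.* Write a solution as $r=\sum_ax_a\otimes\xi^a$, with both families linearly independent. Equation (4.7) is then equivalent to the existence of constants such that
$$[x_a,x_b]=c_{ab}^c\,x_c,\qquad[\xi^a,\xi^b]=f^{ab}_c\,\xi^c,\qquad[x_b,\xi^a]=c^a_{cb}\,\xi^c+f^{ac}_b\,x_c .$$
As is known [18, 2], these constants define a Lie bialgebra $g$, and the relations say that $V$ is a module over its double. Conversely, every pair gives a solution $\sum_a x_a\otimes\xi^a$, which depends polynomially and equivariantly on the pair.

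Suppose that $r$ is terminal, and contract $(g,V)$ onto a terminal pair. The solution attached to the limit lies in the closed orbit of $r$. So we may assume that $r$ comes from a terminal pair.

By Proposition 3, the double is $\mathfrak s(P)\oplus\mathfrak o$ and $V$ is completely reducible. Let $\mathfrak s$ and $\mathfrak z$ be the images of the two summands in $gl(V)$. By (L2), $\mathfrak z$ is central and diagonalizable. The canonical element is $\sum e_\nu\otimes f_\nu$, summed over the positive roots of $\mathfrak s(P)$, plus the contributions of $\mathfrak t\otimes\mathfrak t^*$ and of the oscillator indices. These last contributions give an element $r_0$ as in (4.8).

Conversely, let $r$ have the form (4.8). Choose a Hermitian product on $V$ that is invariant under the compact form of $\mathfrak s$, and for which $\mathfrak c\oplus\mathfrak z$ is diagonal in an orthonormal basis. Then $f_\nu$ is a multiple of $e_\nu^\dagger$.

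Using the singular value decomposition of $r_0$, write $r=\sum_au_a\otimes v_a$. Here both families are orthogonal, and each term is either some $e_\nu\otimes f_\nu$ or a product of diagonal matrices. For $X\in gl(V)$,
$$(X\cdot r,r)=\sum_a\mathrm{tr}\Big(X\big(\|v_a\|^2[u_a,u_a^\dagger]+\|u_a\|^2[v_a,v_a^\dagger]\big)\Big).$$
Both commutators vanish for the diagonal terms, and they cancel for the root terms. So the orbit is closed by (G4). The last assertion follows from (G1) and (G2). ∎

## 5. Concluding remarks

Up to contraction, Drinfeld doubles are built from two kinds of blocks only: simple Lie algebras and generalized oscillator algebras. Likewise, an identity between polynomial invariants holds for all Lie bialgebras of a given dimension once it has been checked on the solvable models (4.6).

The classification is not one up to isomorphism, and the class of the empty matrix is large. It contains every bialgebra with $\delta=0$. It also contains every coboundary bialgebra with $r\in\mathfrak n\wedge g$, since $\delta$ then raises the filtration (4.1). This covers all the oscillator bialgebras of [1], so no continuous invariant of Lie bialgebras can tell them apart.

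By contrast, consider the standard structure on $sl(2)$, with $[H,E_\pm]=\pm2E_\pm$ and $\delta(E_\pm)=zE_\pm\wedge H$. It has
$$P=2z\begin{pmatrix}1&-1\\1&-1\end{pmatrix},$$
and $b(P)$ is the non-coboundary Euclidean bialgebra obtained by contraction in [3].

Finally, the quantization of [2] is given by universal formulae in $\mu$ and $\delta$, so it commutes with the contraction of Theorem 4. Every quantum algebra obtained in that way therefore contracts onto a quantization of one of the bialgebras (4.6). The classification of real forms is not treated here.

## Appendix A

We show that if a Lie bialgebra $\mathfrak k$ and its dual are both semisimple, then $\mathfrak k=0$.

By Whitehead's lemma, $\delta(x)=x\cdot r$ for a skew-symmetric $r=\sum a_i\otimes b_i$. The co-Jacobi identity says that $[[r,r]]\in\Lambda^3\mathfrak k$ is invariant.

Put $w=\sum[a_i,b_i]$. Since $\mathfrak k$ is unimodular, $\sum_c(\xi^c\otimes1)\delta(x_c)=w$ for dual bases $x_c,\xi^c$. Pairing the left-hand side with $\eta\in\mathfrak k^*$ gives $-\mathrm{tr}\,\mathrm{ad}\,\eta=0$. Hence $w=0$.

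Let $\kappa$ be the Killing form of one simple factor of $\mathfrak k$, extended by zero, and put
$$T=\sum_{i,j}\kappa([a_i,a_j],[b_i,b_j]).$$
By the skew-symmetry of $r$, the three-form $\kappa(x,[y,z])$ takes the value $3T$ on $[[r,r]]$. The Jacobi identity gives $2T=\kappa(w,w)=0$. These three-forms span the invariant ones, so $[[r,r]]=0$.

Consequently $r:\mathfrak k^*\to\mathfrak k$ is, up to sign, a homomorphism, and its image is semisimple. On this image the inverse of $r$ is a non-degenerate two-cocycle. By Whitehead's lemma, that cocycle is the Killing product of $[x,y]$ with a fixed element, and this element lies in its kernel. So the image is zero. Then $r=0$, and $\mathfrak k^*$ is both abelian and semisimple. Hence $\mathfrak k=0$.

## References

[1] A. Ballesteros and F. J. Herranz, *Lie bialgebra quantizations of the oscillator algebra and their universal R-matrices*, J. Phys. A **29** (1996) 4307.

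[2] P. Etingof and D. Kazhdan, *Quantization of Lie bialgebras I, II*, Selecta Math. **2** (1996) 1; **4** (1998) 213.

[3] A. Ballesteros, N. A. Gromov, F. J. Herranz, M. A. del Olmo and M. Santander, *Lie bialgebra contractions and quantum deformations of quasi-orthogonal algebras*, hep-th/9412083.

[4] A. A. Belavin and V. G. Drinfeld, *Triangle equations and simple Lie algebras*, Soviet Sci. Rev. C **4** (1984) 93.

[5] P. Delorme, *Classification des triples de Manin pour les algèbres de Lie réductives complexes*, J. Algebra **246** (2001) 97.

[6] X. Gomez, *Classification of three-dimensional Lie bialgebras*, J. Math. Phys. **41** (2000) 4939.

[7] D. Wysocki, *Geometric approaches to Lie bialgebras, their classification, and applications*, arXiv:2512.24795.

[8] N. Ciccoli and L. Guerra, *The variety of Lie bialgebras*, J. Lie Theory **13** (2003) 579.

[9] E. Meir, *Semisimple Hopf algebras via geometric invariant theory*, arXiv:1506.00314.

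[10] N. Reshetikhin, *Multiparameter quantum groups and twisted quasitriangular Hopf algebras*, Lett. Math. Phys. **20** (1990) 331.

[11] G. A. García and F. Gavarini, *Formal multiparameter quantum groups, deformations and specializations*, Ann. Inst. Fourier **76** (2026) 51.

[12] N. Andruskiewitsch and H.-J. Schneider, *A characterization of quantum groups*, J. reine angew. Math. **577** (2004) 81.

[13] V. G. Kac, *Simple irreducible graded Lie algebras of finite growth*, Math. USSR Izv. **2** (1968) 1271.

[14] M. Rosso, *Quantum groups and quantum shuffles*, Invent. Math. **133** (1998) 399.

[15] V. L. Popov and E. B. Vinberg, *Invariant theory*, Encyclopaedia Math. Sci. **55**, Springer, 1994.

[16] G. Kempf and L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. **732** (1979) 233.

[17] N. Bourbaki, *Lie groups and Lie algebras*, Chapter I, §§4–6.

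[18] N. Reshetikhin and M. Semenov-Tian-Shansky, *Quantum R-matrices and factorization problems*, J. Geom. Phys. **5** (1988) 533.

**Table I.** Non-empty admissible matrices with $\dim b(P)\le4$. The symbol $O$ marks an oscillator index, and $\omega=e^{2\pi i/3}$.

| $\dim b(P)$ | $P$ | Conditions | Type | Double |
|---|---|---|---|---|
| 2 | $(p)$ | $p\ne0$ | $A_1$ | $gl(2)$ |
| 3 | $\begin{pmatrix}p&q\\-q&p'\end{pmatrix}$ | $pp'=-q^2\ne0$ | $2A_1$ | $sl(2)\oplus sl(2)$ |
| 4 | $\begin{pmatrix}p&q\\-q&p'\end{pmatrix}$ | $pp'\ne0$, $pp'\ne-q^2$ | $2A_1$ | $gl(2)\oplus gl(2)$ |
| 4 | $\begin{pmatrix}p&q\\-q&0\end{pmatrix}$ | $pq\ne0$ | $A_1+O$ | $gl(2)\oplus h_4$ |
| 4 | $\begin{pmatrix}0&q\\-q&0\end{pmatrix}$ | $q\ne0$ | $2O$ | $h_4\oplus h_4$ |
| 4 | $p\begin{pmatrix}1&\omega\\\omega^2&1\end{pmatrix}$ | $p\ne0$ | $A_2$ | $sl(3)$ |
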